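\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{1.5ex \@plus .2ex}%
  {\normalfont\large\bfseries}}
\makeatother

\begin{document}
\title[A short proof of the joint limit in tissue growth]{A short proof of the joint inviscid, incompressible, and continuous phenotype limit for Brinkman tissue growth}
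\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a multispecies Brinkman model of tissue growth in which the viscosity vanishes while the pressure exponent and the number of phenotypes diverge. Lai and Lu \cite{LL} proved that, whatever the relative rates, bounded weak solutions converge along a subsequence to a phenotype-structured incompressible Darcy system. We give a short, self-contained proof of their theorem. Its main point is that the limiting flux need not be identified before the velocity is known to converge strongly: it is enough to test the approximate density equation with the limiting pressure. The argument also covers growth rates that are only continuous and nonincreasing in the pressure, a case left open in \cite{LL}.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}
In mechanical descriptions of a growing tissue, cell division raises the pressure, and the pressure in turn moves the cells and slows their division \cite{PQV,PV}. When several phenotypes are present, three parameters distinguish the usual models: the viscosity, the stiffness of the pressure law, and the number of phenotypes. This paper concerns the limit in which all three degenerate together.

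The inviscid limit with a fixed pressure law was obtained in \cite{DDMS,ES}. D\k{e}biec, Mandal, and Schmidtchen \cite{DMS} combined it with the continuous phenotype limit, and David, Jacobs, and Kim \cite{DJK} combined it with the incompressible limit. The triple limit is due to Lai and Lu \cite{LL}, whose proof is the only one known to us. Both \cite{DJK} and \cite{LL} first identify the weak limit of the flux, using a family of energy identities, and only afterwards prove strong convergence of the velocity. We show that, for the theorem of \cite{LL}, this first stage can be omitted and a single energy suffices.

For Darcy's law, strong convergence of pressure gradients was derived from dissipation relations by Liu and Xu \cite{LX}, Jacobs \cite{Jac}, and David \cite{Dav}. The last two authors treat pressure-dependent reactions by monotonicity and compensated compactness, as we do here. In particular, \cite{Dav} proves the incompressible limit for a continuum of phenotypes, with nonincreasing growth rates and compactly supported solutions.

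\subsection{Model and simultaneous sequence}
Let $d\ge1$, $T>0$, $Q_T=\R^d\times(0,T)$, and $I=(0,1)$. Take integers $N_j\ge1$ and real numbers $k_j\ge3$, $\nu_j>0$ with
\[
 N_j\to\infty,\qquad k_j\to\infty,\qquad \nu_j\to0.
\]
For $1\le i\le N_j$, the density $n_j^i$ of the phenotype $a_{j,i}=i/N_j$ evolves by
\begin{equation}\label{model}
\begin{gathered}
 \partial_t n_j^i=\diver(n_j^i\nabla W_j)+n_j^iG(p_j,a_{j,i}),
 \qquad W_j-\nu_j\Delta W_j=p_j,\\
 \rho_j=\frac1{N_j}\sum_{i=1}^{N_j}n_j^i,\qquad
 p_j=P_j(\rho_j),\qquad P_j(r)=\frac{k_j}{k_j-1}r^{k_j-1}.
\end{gathered}
\end{equation}
For $(i-1)/N_j<a\le i/N_j$, put $u_j(x,t,a)=n_j^i(x,t)$ and $G_j(q,a)=G(q,a_{j,i})$. Then $\rho_j=\int_Iu_j\dd a$, and averaging over the species gives
\begin{equation}\label{total}
 \partial_t\rho_j=\diver(\rho_j\nabla W_j)+R_j,\qquad
 R_j=\int_Iu_jG_j(p_j,a)\dd a.
\end{equation}

\subsection{Hypotheses and solution class}
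\begin{assumption}\label{ass:growth}
The rate $G$ is continuous on $[0,\infty)\times[0,1]$ and nonincreasing in its first variable, and $G(P_H,\cdot)\le0$ for some $P_H>0$.
\end{assumption}

\begin{assumption}\label{ass:data}
The initial data are $n_j^{i,\rm in}=n_0(\cdot,a_{j,i})$ for a fixed measurable profile $n_0$. There are a compact set $K\subset\R^d$ and constants $C_{\rm in},P_{\rm in}$ such that, for almost every $x$, the function $n_0(x,\cdot)$ is continuous on $[0,1]$ and
\[
 0\le n_0(x,\cdot)\le C_{\rm in}\mathbf1_K(x),\qquad
 P_j\Bigl(\frac1{N_j}\sum_{i=1}^{N_j}n_j^{i,\rm in}(x)\Bigr)\le P_{\rm in}
 \quad\text{for all }j.
\]
\end{assumption}

The hypotheses of \cite{LL} imply these two assumptions. They require in addition that $G\in C^1$, $G(0,\cdot)>0$, $\partial_qG\le-c<0$, and that $n_0$ be uniformly Lipschitz in $a$. The solution class is the same as in \cite{LL}.

\begin{definition}\label{def:solution}
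A bounded weak solution of \eqref{model} consists of nonnegative functions $n_j^i\in C([0,T];L^1(\R^d))\cap L^\infty(Q_T)$ with $n_j^i(0)=n_j^{i,\rm in}$ such that
\begin{equation}\label{weak}
 \iint_{Q_T}n_j^i\bigl(\partial_t\varphi-\nabla W_j\cdot\nabla\varphi+G(p_j,a_{j,i})\varphi\bigr)
 +\int_{\R^d}n_j^{i,\rm in}\varphi(\cdot,0)=0
\end{equation}
for all $\varphi\in C_c^\infty(\R^d\times[0,T))$. Here $p_j=P_j(\rho_j)$ and $W_j=\mathcal K_j*p_j$, where $\mathcal K_j$ is the kernel of $(1-\nu_j\Delta)^{-1}$. This kernel is nonnegative and has integral one.
\end{definition}

The following statement contains \cite[Theorem~1.4]{LL}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:growth} and~\ref{ass:data} hold, and for each $j$ take any bounded weak solution of \eqref{model}. There are nonnegative functions
\[
 n\in L^\infty\bigl(0,T;L^1(\R^d\times I)\cap L^2(\R^d\times I)\bigr),\qquad
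 p\in L^\infty(Q_T)\cap L^2(0,T;H^1(\R^d))
\]
such that, with $\rho=\int_In\dd a$ and along a subsequence,
\begin{gather}
 u_j\rightharpoonup n\ \text{ in }L^2(Q_T\times I),\qquad
 \rho_j\rightharpoonup\rho\ \text{ in }L^2(Q_T),\label{conv-weak}\\
 \nabla W_j\to\nabla p\ \text{ in }L^2(Q_T),\qquad
 \nu_j|\Delta W_j|^2\to0\ \text{ in }L^1(Q_T),\label{conv-velocity}\\
 p_j\to p\ \text{ and }\ W_j\to p\ \text{ in }L^2(Q_T).\label{conv-pressure}
\end{gather}
The limit solves
\begin{equation}\label{limit}
\begin{cases}
 \partial_tn=\diver(n\nabla p)+nG(p,a),\\[2pt]
 \partial_t\rho=\diver(\rho\nabla p)+\int_InG(p,a)\dd a,\\[2pt]
 \diver(p\nabla p)-|\nabla p|^2+p\int_InG(p,a)\dd a=0,\\[2pt]
 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,
\end{cases}
\end{equation}
with initial data $n_0$ and $\int_In_0\dd a$. The first equation is satisfied in $\mathcal D'(Q_T\times I)$, and also in $\mathcal D'(Q_T)$ for almost every $a$. The next two are satisfied in $\mathcal D'(Q_T)$. Moreover, $\rho\nabla p=\nabla p$ almost everywhere, and hence
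\begin{equation}\label{hele-shaw}
 \partial_t\rho=\Delta p+\int_InG(p,a)\dd a.
\end{equation}
\end{theorem}

\subsection{Idea of the proof}
Let $p$ be the weak limit of $W_j$. The core of the proof is the chain
\begin{equation}\label{chain}
\begin{aligned}
 D_j:=\iint_{Q_T}\bigl(|\nabla W_j|^2+\nu_j|\Delta W_j|^2\bigr)
 &\le\iint_{Q_T}R_jp_j+o(1)\\
 &\le\iint_{Q_T}R_jp+o(1)=\iint_{Q_T}|\nabla p|^2+o(1),
\end{aligned}
\end{equation}
which forces \eqref{conv-velocity}. As in \cite{LL}, the first inequality is the pressure dissipation, and the second comes from the monotonicity of $G$ and a weak-product lemma. The proof departs from \cite{LL} in three places.
\begin{enumerate}
\item \emph{The flux is not identified in advance.} We obtain the equality in \eqref{chain} by testing \eqref{total} with $p$ and reading the flux term as $\nabla W_j\cdot(\rho_j\nabla p)$. Wherever $\nabla p\ne0$, the weak limit of $\rho_j$ has the extreme value $1$, so $\rho_j\nabla p$ converges strongly. This replaces the truncated energies, the dissipation estimate on $\{W_j<\delta\}$, and the three-region splitting of \cite[Lemmas~3.3 and~3.4]{LL}.
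\item \emph{The species are bounded through their maximum.} The function $\max_in_j^i$ obeys the same mass estimate as a single species, and $\int_Iu_j^2\dd a\le\rho_j\max_in_j^i$. This replaces the evolution equation for the singular quotient $(n_j^i)^2/\rho_j$ in \cite[Proposition~2.2]{LL}.
\item \emph{The pressure converges because the gradient does.} Nash's inequality turns \eqref{conv-velocity} into \eqref{conv-pressure}. No density-weighted pressure variance is needed, and so $G$ need not be strictly decreasing.
\end{enumerate}
The steps shared with \cite{LL} are all proved below. Besides basic Sobolev theory, we use only two classical results.
\begin{itemize}
\item \emph{The Aubin--Lions lemma} \cite[Corollary~4]{Simon}. Let $X\subset Y$ be a compact embedding of Banach spaces. A sequence bounded in $L^2(0,T;X)$, with time derivatives bounded in $L^2(0,T;Y)$, is relatively compact in $L^2(0,T;Y)$.
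\item \emph{Nash's inequality} \cite{Nash}. For $f\in L^1(\R^d)\cap H^1(\R^d)$, one has $\|f\|_2^{2+4/d}\le C_d\|f\|_1^{4/d}\|\nabla f\|_2^2$.
\end{itemize}

\subsection{Future directions}
Theorem~\ref{thm:main} answers the question about nonincreasing rates in \cite[Section~1.4]{LL}. The other questions raised there concern strong convergence of the species, general kernels, and phenotype transitions, and we do not address them. Apart from the pressure bound, monotonicity of $G$ enters only through \eqref{monotone}. An extension to nonmonotone rates would need a substitute for that inequality.

\subsection{Structure of the paper}
Section~\ref{sec:estimates} contains the uniform bounds and the first inequality of \eqref{chain}. Section~\ref{sec:weak} proves the equality in \eqref{chain}. Section~\ref{sec:strong} supplies the remaining inequality and deduces the strong convergences, and Section~\ref{sec:completion} passes to the limit in the equations. The chain rule is proved in Appendix~\ref{sec:appendix}.

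\section{A-priori estimates and the pressure dissipation}\label{sec:estimates}
Put
\[
 P=\max\{P_{\rm in},P_H,2\},\qquad
 B=\max_{[0,P]\times[0,1]}|G|,\qquad b_j=P_j^{-1}(P).
\]
Since $b_j^{k_j-1}=\frac{k_j-1}{k_j}P\in[1,P]$, we have $1\le b_j\le P$ and $b_j\to1$. The letter $C$ denotes constants independent of $j$. Unlabelled integrals $\int$, $\iint$, $\iiint$ are over $\R^d$, $Q_T$, $Q_T\times I$, respectively. We write $H^{\pm1}=H^{\pm1}(\R^d)$, with duality pairing $\langle\cdot,\cdot\rangle$.

For fixed $j$, Definition~\ref{def:solution} gives $p_j\in L^\infty(0,T;L^1\cap L^\infty)$. Hence $W_j\in L^\infty(0,T;H^2)$ and $\Delta W_j=(W_j-p_j)/\nu_j\in L^1(Q_T)$. We say that $z$ is \emph{transported with source $S$} if
\[
 z\in C([0,T];L^1)\cap L^\infty(Q_T),\qquad S\in L^1(Q_T),\qquad
 \partial_tz=\diver(z\nabla W_j)+S\ \text{ in }\mathcal D'(Q_T).
\]
This property is linear in $(z,S)$, and it applies to each $n_j^i$ and to $\rho_j$. The flux $z\nabla W_j$ is integrable, being a product of two $L^2$ functions. Approximating a bounded Lipschitz function $w(x)$ by test functions therefore gives
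\begin{equation}\label{balance}
 \int wz(t)=\int wz(0)+\int_0^t\!\!\int\bigl(wS-z\nabla W_j\cdot\nabla w\bigr),
 \qquad0\le t\le T.
\end{equation}

\begin{lemma}[Chain rule]\label{lem:chain}
Let $z$ be transported with source $S$.
\begin{enumerate}
\item[(a)] If $\beta\in C^1(\R)$ and $\beta(0)=0$, then $\beta(z)$ is transported with source
\[
 \bigl(z\beta'(z)-\beta(z)\bigr)\Delta W_j+\beta'(z)S.
\]
\item[(b)] If $\kappa\ge0$, then $(z-\kappa)_+$ is transported with source $\mathbf1_{\{z>\kappa\}}(\kappa\Delta W_j+S)$.
\end{enumerate}
\end{lemma}

This is the renormalization property of DiPerna and Lions \cite{DL}. Its short proof is recalled in Appendix~\ref{sec:appendix}.

\begin{proposition}[A-priori estimates]\label{prop:bounds}
We have $0\le p_j,W_j\le P$, $\rho_j\le b_j$, and $|R_j|\le B\rho_j$. Moreover, for all $t\in[0,T]$,
\begin{equation}\label{mass}
 \|\rho_j(t)\|_1+\|p_j(t)\|_1+\|W_j(t)\|_1+\|u_j(t)\|_{L^2(\R^d\times I)}\le C.
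\end{equation}
\end{proposition}

\begin{proof}
The set $E_t=\{\rho_j(t)>b_j\}=\{p_j(t)>P\}$ has finite measure, and $R_j\le0$ on it. Since $W_j-P\le\mathcal K_j*(p_j-P)_+$,
\[
 \nu_j\int_{E_t}\Delta W_j=\int_{E_t}(W_j-P)-\int(p_j-P)_+\le0.
\]
By Lemma~\ref{lem:chain}(b) and \eqref{balance} with $w=1$, the integral of $(\rho_j-b_j)_+$ is nonincreasing in time. It vanishes initially, so $\rho_j\le b_j$. The other pointwise bounds follow.

Next, let $z_1,z_2$ be transported with sources $S_1\le Bz_1$ and $S_2\le Bz_2$. By Lemma~\ref{lem:chain}(b), the function $\max\{z_1,z_2\}=z_1+(z_2-z_1)_+$ is transported with source
\[
 \mathbf1_{\{z_2\le z_1\}}S_1+\mathbf1_{\{z_2>z_1\}}S_2\le B\max\{z_1,z_2\}.
\]
By induction, $\mu_j=\max_in_j^i$ is transported with a source at most $B\mu_j$. Thus \eqref{balance} and Gronwall's inequality give $\int\mu_j(t)\le C_{\rm in}|K|e^{Bt}$. Now \eqref{mass} follows from
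\[
 \rho_j\le\mu_j,\qquad
 \int_Iu_j^2\dd a\le\rho_j\mu_j\le P\mu_j,\qquad
 p_j\le\frac{P}{b_j}\rho_j,\qquad \int W_j=\int p_j,
\]
where the third relation uses the convexity of $P_j$ on $[0,b_j]$.
\end{proof}

\subsection{Dissipation and tails}
The stiffness of the pressure law gives
\begin{equation}\label{stiff}
 p_j|1-\rho_j|\le\varepsilon_j\rho_j,\qquad
 \varepsilon_j:=\max\Bigl\{\frac2{k_j-1},\,P(b_j-1)\Bigr\}\to0.
\end{equation}
This is immediate where $1\le\rho_j\le b_j$. Where $\rho_j\le1$, it follows from $r^{k_j-2}(1-r)\le\int_r^1s^{k_j-2}\dd s\le1/(k_j-1)$ for $r\in[0,1]$.

\begin{lemma}[Pressure dissipation]\label{lem:dissipation}
The dissipation $D_j$ defined in \eqref{chain} is bounded, and
\begin{equation}\label{dissipation}
 D_j\le\iint R_jp_j+o(1).
\end{equation}
Moreover, for all $L>0$ and $t\in[0,T]$,
\begin{equation}\label{tails}
 \|p_j-W_j\|_{L^2(Q_T)}^2\le C\nu_j,\qquad
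 \int_{|x|>L}\rho_j(t)\le\frac CL.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain}(a) to $\rho_j$ with $\beta(r)=P_j(r_+)/(k_j-1)$. Then $\rho_j\beta'(\rho_j)=p_j$ and $\beta'(0)=0$, so \eqref{stiff} gives $|\beta'(\rho_j)-p_j|\le\varepsilon_j$. Also, $p_j=W_j-\nu_j\Delta W_j$ gives $\iint p_j\Delta W_j=-D_j$. Using \eqref{balance} with $w=1$, $t=T$, and discarding $\int\beta(\rho_j(T))\ge0$, we find
\[
 \frac{k_j-2}{k_j-1}D_j\le\frac{\|p_j(0)\|_1}{k_j-1}+\iint R_jp_j+\varepsilon_j\iint|R_j|.
\]
The right side is bounded by Proposition~\ref{prop:bounds}. Hence $D_j\le C$, and \eqref{dissipation} follows.

The first bound in \eqref{tails} holds because $\iint|p_j-W_j|^2=\nu_j^2\iint|\Delta W_j|^2\le\nu_jD_j$. For the second, take $z=\rho_j$ and $w=\min\{|x|/L,1\}$ in \eqref{balance}. The initial term is at most $C/L$ because $K$ is bounded. The flux term is at most $C/L$ because $\rho_j$ and $\nabla W_j$ are bounded in $L^2(Q_T)$. Gronwall's inequality then gives $\int w\rho_j(t)\le C/L$.
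\end{proof}

\subsection{Weak limits}
Pass to a subsequence along which
\[
 u_j\rightharpoonup n\ \text{ in }L^2(Q_T\times I),\qquad
 W_j\rightharpoonup p\ \text{ in }L^2(0,T;H^1).
\]
Then $p_j\rightharpoonup p$ in $L^2(Q_T)$ by \eqref{tails}. Also $\rho_j$ converges to $\rho=\int_In\dd a$ weakly in $L^2(Q_T)$ and, being uniformly bounded, weakly-$*$ in $L^\infty(Q_T)$. The bounds of Proposition~\ref{prop:bounds} pass to weak limits. Thus $n\ge0$, $0\le\rho\le1$, $0\le p\le P$, $p\in L^\infty(0,T;L^1)$, and $n$ lies in the space stated in the theorem. Finally, the right side of \eqref{total} is bounded in $L^2(0,T;H^{-1})$, so
\begin{equation}\label{time}
 \partial_t\rho_j\rightharpoonup\partial_t\rho\quad\text{in }L^2(0,T;H^{-1}).
\end{equation}

\section{Identities before strong convergence}\label{sec:weak}
\subsection{Weak products and saturation}
The densities have some regularity in time and the potentials have some in space. This allows their products to pass to the limit, as in \cite{Jac} and \cite[Lemma~3.1]{LL}.

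\begin{lemma}[Weak products]\label{lem:products}
For every $\Phi\in L^\infty(Q_T\times I)$,
\[
 \iiint u_j(p_j-p)\Phi\longrightarrow0.
\]
\end{lemma}

\begin{proof}
First let $\Phi\in C_c^\infty(Q_T\times I)$. The functions $f_j=\int_Iu_j\Phi\dd a$ are uniformly bounded, have a common compact support, and satisfy
\[
 \partial_tf_j=\diver(f_j\nabla W_j)
 +\int_Iu_j\bigl(\partial_t\Phi-\nabla W_j\cdot\nabla\Phi+G_j(p_j,a)\Phi\bigr)\dd a.
\]
The last integral is at most $C_\Phi\rho_j(1+|\nabla W_j|)$ in absolute value, so $\partial_tf_j$ is bounded in $L^2(0,T;H^{-1})$. The $L^2$ functions supported in a fixed ball embed compactly in $H^{-1}$. By the Aubin--Lions lemma, $(f_j)$ is relatively compact in $L^2(0,T;H^{-1})$. Since $W_j-p\rightharpoonup0$ in $L^2(0,T;H^1)$, we obtain $\iint f_j(W_j-p)\to0$. By \eqref{tails}, we may replace $W_j$ with $p_j$, which proves the claim for this $\Phi$.

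Since $u_j(p_j-p)$ is bounded in $L^2(Q_T\times I)$, the claim extends by density to $\Phi\in L^2(Q_T\times I)$. For bounded $\Phi$, it therefore holds for $\Phi\mathbf1_{\{|x|\le L\}}$. The region $|x|>L$ contributes at most $C\|\Phi\|_\infty/L$ by \eqref{tails}, and we let $L\to\infty$.
\end{proof}

The last assertion of the next lemma is what makes identification of the flux unnecessary. It is an elementary case of the principle that weak convergence to an extreme value is strong; see Visintin \cite{Vis}.

\begin{lemma}[Saturation]\label{lem:saturation}
Almost everywhere, $p(1-\rho)=0$ and $\rho\nabla p=\nabla p$. Moreover,
\[
 \rho_j\nabla p\to\nabla p\quad\text{strongly in }L^2(Q_T).
\]
\end{lemma}

\begin{proof}
In the identity
\[
 p(1-\rho_j)=p_j(1-\rho_j)+\rho_j(p_j-p)-(p_j-p),
\]
the terms on the right tend to zero in distributions, by \eqref{stiff}, Lemma~\ref{lem:products}, and $p_j\rightharpoonup p$, respectively. Hence $p(1-\rho)=0$. Since $\nabla p=0$ almost everywhere on $\{p=0\}$, also $(1-\rho)\nabla p=0$. Finally, $\rho_j^2\le b_j\rho_j$ and the weak-$*$ convergence of $\rho_j$ give
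\[
 \iint(1-\rho_j)^2|\nabla p|^2
 \le\iint\bigl(1-(2-b_j)\rho_j\bigr)|\nabla p|^2
 \longrightarrow\iint(1-\rho)|\nabla p|^2=0.\qedhere
\]
\end{proof}

\subsection{Testing with the limiting pressure}
On the saturated set the density is maximal, so its time derivative should vanish there. Arguments of this kind are familiar from congested crowd motion \cite{MRS,DM}, and one is used in \cite[Lemma~3.5]{LL}. What matters here is that the argument requires no equation for $\rho$.

\begin{lemma}[Pressure identity]\label{lem:identity}
If $q\in L^2(0,T;H^1)$ and $q(1-\rho)=0$ almost everywhere, then
\begin{equation}\label{orthogonal}
 \langle\partial_t\rho(t),q(t)\rangle=0\quad\text{for almost every }t.
\end{equation}
Consequently,
\begin{equation}\label{work}
 \iint R_jp\longrightarrow\iint|\nabla p|^2.
\end{equation}
\end{lemma}

\begin{proof}
Treating $q_+$ and $q_-$ separately, we may assume $q\ge0$. By \eqref{time}, $\rho$ agrees for almost all times with an absolutely continuous curve in $H^{-1}$, which is differentiable almost everywhere. Almost every $t\in(0,T)$ is thus a point of differentiability at which $0\le q(t)\in H^1$ and $\rho(t)q(t)=q(t)$. For such a $t$ and almost every $s$,
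\[
 \langle\rho(s)-\rho(t),q(t)\rangle=\int(\rho(s)-1)q(t)\le0.
\]
The continuous function $s\mapsto\langle\rho(s),q(t)\rangle$ therefore has a maximum at $s=t$. Its derivative vanishes there, which is \eqref{orthogonal}.

Now pair \eqref{total}, an identity in $L^2(0,T;H^{-1})$, with $p$:
\[
 \iint R_jp=\int_0^T\langle\partial_t\rho_j,p\rangle\dd t+\iint\nabla W_j\cdot(\rho_j\nabla p).
\]
The first term on the right tends to zero by \eqref{time} and \eqref{orthogonal} with $q=p$. In the second, $\nabla W_j$ converges to $\nabla p$ weakly in $L^2(Q_T)$, and $\rho_j\nabla p$ does so strongly by Lemma~\ref{lem:saturation}. This proves \eqref{work}.
\end{proof}

\section{Growth limsup and strong convergence}\label{sec:strong}
Uniform continuity of $G$ on $[0,P]\times[0,1]$ gives
\[
 \omega_j:=\sup_{[0,P]\times I}|G_j-G|\longrightarrow0.
\]

\begin{proposition}[Strong convergence]\label{prop:strong}
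The convergences \eqref{conv-velocity} and \eqref{conv-pressure} hold.
\end{proposition}

\begin{proof}
Monotonicity gives $G(p_j,a)(p_j-p)\le G(p,a)(p_j-p)$. Since $u_j\ge0$,
\begin{equation}\label{monotone}
 \iint R_j(p_j-p)\le\iiint u_j(p_j-p)G(p,a)+P\omega_j\iint\rho_j.
\end{equation}
The right side tends to zero by \eqref{mass} and Lemma~\ref{lem:products} with $\Phi=G(p,a)$. Together with \eqref{dissipation} and \eqref{work}, this completes the chain \eqref{chain}. As $\nabla W_j\rightharpoonup\nabla p$, it follows that
\[
 \iint\bigl(|\nabla W_j-\nabla p|^2+\nu_j|\Delta W_j|^2\bigr)
 =D_j-2\iint\nabla W_j\cdot\nabla p+\iint|\nabla p|^2\le o(1),
\]
which is \eqref{conv-velocity}.

The difference $W_j-p$ is bounded in $L^\infty(0,T;L^1)$, so Nash's inequality yields
\[
 \int_0^T\|W_j(t)-p(t)\|_2^{2+4/d}\dd t\le C\iint|\nabla W_j-\nabla p|^2\longrightarrow0.
\]
By H\"older's inequality in time, $W_j\to p$ in $L^2(Q_T)$. By \eqref{tails}, the same is true of $p_j$.
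\end{proof}

\section{Limit equations and completion of the proof}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:estimates}, Lemma~\ref{lem:saturation}, and Proposition~\ref{prop:strong} give the regularity of $(n,p)$, the convergences \eqref{conv-weak}--\eqref{conv-pressure}, the last line of \eqref{limit}, and $\rho\nabla p=\nabla p$. It remains to derive the three equations. Passing to a further subsequence, we may assume $p_j\to p$ almost everywhere. Then $G_j(p_j,a)\to G(p,a)$ boundedly and almost everywhere.

Let $\varphi\in C_c^\infty(\R^d\times[0,T))$ and $\theta\in L^\infty(I)$. By \eqref{weak},
\[
 \iiint\theta u_j\bigl(\partial_t\varphi-\nabla W_j\cdot\nabla\varphi+G_j(p_j,a)\varphi\bigr)
 +\int_{\R^d\times I}\theta\,u_j(x,0,a)\varphi(x,0)\dd x\dd a=0.
\]
The expression in large parentheses converges strongly in $L^2(Q_T\times I)$, and $u_j$ converges weakly in that space. By Assumption~\ref{ass:data} and dominated convergence, $u_j(\cdot,0,\cdot)\to n_0$ in $L^1(\R^d\times I)$. Hence
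\[
 \int_I\theta(a)\Bigl[\iint n\bigl(\partial_t\varphi-\nabla p\cdot\nabla\varphi+G(p,a)\varphi\bigr)
 +\int n_0(\cdot,a)\varphi(\cdot,0)\Bigr]\dd a=0.
\]
Since $\theta$ is arbitrary, the square bracket vanishes for almost every $a$. Using a countable dense family of test functions, we can choose the null set independently of $\varphi$. This is the first equation of \eqref{limit}, with its initial datum, for almost every $a$. Letting the test function depend on $a$ and integrating over $I$ gives the equation on $Q_T\times I$. The choice $\theta=1$ gives the second equation with its initial datum, and hence \eqref{hele-shaw}.

Finally, \eqref{hele-shaw} is an identity in $L^2(0,T;H^{-1})$. Pair it with $q=\eta p$, where $\eta\in C_c^\infty(Q_T)$. By \eqref{orthogonal},
\[
 0=\iint\Bigl(-p\nabla p\cdot\nabla\eta-\eta|\nabla p|^2+\eta p\int_InG(p,a)\dd a\Bigr),
\]
which is the third equation.
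\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:chain}}\label{sec:appendix}
\begin{proof}
We follow the commutator argument of \cite{DL}. Write $v=\nabla W_j\in L^2(0,T;H^1)$, and let a subscript $\delta$ denote convolution in $x$ with a standard mollifier $\chi_\delta$. Then $\partial_tz_\delta=\diver(z_\delta v)+S_\delta+r^\delta$, where
\[
 r^\delta=\diver\bigl((zv)_\delta-z_\delta v\bigr)
 =\int z(x-y)\bigl[v(x-y)-v(x)\bigr]\cdot\nabla\chi_\delta(y)\dd y-z_\delta\diver v.
\]
We have $\|v(\cdot-y)-v\|_2\le|y|\,\|Dv\|_2$, and $\int|y||\nabla\chi_\delta(y)|\dd y$ does not depend on $\delta$. By Cauchy--Schwarz,
\[
 \|r^\delta\|_{L^1(Q_T)}\le C\|z\|_{L^2(Q_T)}\|Dv\|_{L^2(Q_T)}
\]
uniformly in $\delta$. The expression $r^\delta$ is bilinear in $(z,v)$, and it tends to zero in $L^1(Q_T)$ when both arguments lie in $C_c^\infty(Q_T)$. By density, it does so for the given $z$ and $v$ as well.

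The function $z_\delta$ is bounded and belongs to $W^{1,1}(Q_T)$, so the Sobolev chain rule gives
\[
 \partial_t\beta(z_\delta)=\diver\bigl(\beta(z_\delta)v\bigr)
 +\bigl(z_\delta\beta'(z_\delta)-\beta(z_\delta)\bigr)\diver v
 +\beta'(z_\delta)(S_\delta+r^\delta).
\]
As $\delta\to0$, we have $z_\delta\to z$ boundedly and almost everywhere, and $S_\delta+r^\delta\to S$ in $L^1(Q_T)$. The limit is the equation in (a).

For (b), apply (a) to $\beta_m(r)=\int_0^r\min\{1,m(s-\kappa)_+\}\dd s$ and let $m\to\infty$. Then $\beta_m(r)\to(r-\kappa)_+$ uniformly and $\beta_m'(r)\to\mathbf1_{\{r>\kappa\}}$ boundedly, so dominated convergence gives the equation.

In both cases the source is integrable, because $\Delta W_j,S\in L^1(Q_T)$. The composite function belongs to $C([0,T];L^1)\cap L^\infty(Q_T)$, because the outer function is locally Lipschitz and vanishes at zero.
\end{proof}

\end{document}
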